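\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\title{Upward Book Embeddings of Partitioned Digraphs,\\ One Face at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2026, Da Lozzo, Frati, and Rutter [SoCG 2026] determined which upward embeddings of a digraph, with edges preassigned to two pages, are realized by an upward book embedding. These are exactly the ones that are \emph{4-modal} and have no \emph{impossible face}. Their proof handles plane $st$-graphs by an incremental construction and reaches the general case through two augmentations. We give a shorter and direct proof of the full theorem. We draw a small piece of the spine through every vertex and join the loose ends inside each face. An angle count shows that this can be done without creating a face bounded by a directed cycle, which forces the pieces to form a single line.
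\end{abstract}

\noindent\textbf{Keywords:} upward book embeddings, partitioned digraphs, upward planarity

\section{Introduction}

A \emph{book embedding} puts the vertices of a graph on a line, the \emph{spine}, and draws its edges without crossings in half-planes bounded by that line, the \emph{pages}. Heath, Pemmaraju, and Trenk~\cite{HPT} introduced the \emph{upward} version for digraphs, where all edges must point the same way along the spine. We are concerned with two pages, and first recall the results closest to ours.

\paragraph{Undirected graphs.}
Bernhart and Kainen~\cite{BK} showed that two pages suffice exactly for the subgraphs of planar Hamiltonian graphs. Finding an embedding thus means routing the spine through a planar drawing. For quadrangulations with a separating decomposition, Felsner, Fusy, Noy, and Orden~\cite{FFNO} do this with the \emph{equatorial line}. They define it locally and prove that it is a single path by ruling out cycles.

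\paragraph{Directed graphs.}
For planar $st$-graphs, upward embeddings in two pages correspond to acyclic planar completions with a directed Hamiltonian path; see Mchedlidze and Symvonis~\cite{MS} and Binucci et al.~\cite{Binucci}. Deciding whether a digraph has such an embedding is NP-complete~\cite{Bekos}.

\paragraph{Partitioned book embeddings.}
Suppose now that the page of every edge is prescribed. Hong and Nagamochi~\cite{HN} solved the undirected problem for two pages; see also~\cite{ADD}. They find the spine as a non-crossing Eulerian tour of an auxiliary graph that enters and leaves each vertex once. Akitaya et al.~\cite{ADHL} proved the upward problem NP-complete for three or more pages. Da Lozzo, Frati, and Rutter~\cite{DFR} settled the case of two pages. Their central theorem characterizes the upward embeddings that an upward book embedding can realize, and their hardness result and testing algorithms rest on it.

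To our knowledge, theirs is the only previous proof of this characterization. It first treats plane $st$-graphs, adding one face at a time with a case analysis. A general connected digraph is then enclosed in a gadget and augmented to an $st$-graph, by a modified form of the procedure of Bertolazzi et al.~\cite{BDLM}. Each augmentation must be shown to preserve upward planarity and both conditions of the theorem.

\paragraph{Our Contributions.}
We prove the characterization (Theorem~\ref{th:main}) in full generality, including digraphs with cut-vertices or several components. The proof does not pass through $st$-graphs. We draw a short piece of the spine through each vertex. The absence of impossible faces then says that a face boundary turns either twice or not at all between consecutive loose ends. This lets us pair the loose ends by one greedy rule, independently in each face. The added edges need not be drawn upward, and no intermediate graph has to satisfy the conditions of the theorem. Apart from basic plane topology, the only outside fact used is the classical angle count of Lemma~\ref{le:count}.

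Several ingredients have precedents. The loose ends play the role of the auxiliary edges of~\cite{HN}, and obtaining one path by excluding cycles is the strategy of~\cite{FFNO}. Cutting a piece off a face at a suitable pattern of angles goes back to~\cite{BDLM}. The minimal-cycle argument in Step~3 is standard; see, e.g.,~\cite{FHKO}. The way of inserting components into faces and the reduction in Section~\ref{se:complexity} are from~\cite{DFR}. What we add is the reading of impossible faces in Claim~\ref{cl:segment} and the pairing that it permits.

\section{Preliminaries}

\paragraph{Drawings and embeddings.}
Digraphs are finite and simple. A \emph{planar embedding} records the clockwise order of the edges at each vertex, the outer face, and the relative positions of the components. The \emph{boundary} of a face has one closed walk for each component incident to it; an isolated vertex counts as a walk of length zero.

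An \emph{angle} at a vertex $v$ is a sector between two consecutive edges at $v$; a vertex of degree one has one angle. It is a \emph{switch angle} if its edges both enter or both leave $v$, and it is \emph{flat} otherwise.

\paragraph{Upward planarity.}
A drawing is \emph{upward} if each edge rises strictly from its tail to its head. In an upward planar drawing, the angle containing the points just below a source, or just above a sink, is \emph{large}. All other switch angles are \emph{small}. An \emph{upward embedding} $(\mathcal E,\lambda)$ consists of the planar embedding $\mathcal E$ of such a drawing and the labeling $\lambda$ of its angles as large, small, or flat. A drawing with these data \emph{respects} $(\mathcal E,\lambda)$.

\begin{lemma}[\cite{BDLM,DGL}]\label{le:count}
Consider an upward planar drawing of a connected digraph with at least one edge. A face with $q$ large angles has $q+2$ small angles if it is internal, and $q-2$ small angles if it is the outer face.
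\end{lemma}

Cutting the boundary of a face $f$ at its switch angles gives maximal directed paths, which we call the \emph{sides} of $f$. Along a boundary walk, the sides have $f$ alternately to their left and to their right. Here left and right refer to the orientation of the edges.

\paragraph{Upward book embeddings.}
In a \emph{partitioned digraph} $G=(V,L\cup R)$, every edge is either a \emph{left edge} (in $L$) or a \emph{right edge} (in $R$). An \emph{upward book embedding} of $G$ is a topological order of $V$ in which no two left edges and no two right edges have interleaving end-vertices. We identify it with an upward planar drawing: the vertices lie in this order on a vertical spine, and left and right edges are semicircles in the left and right half-plane, respectively.

An upward embedding of $G$ is \emph{4-modal} if, at every vertex, the left edges precede the right edges in the left-to-right order of the outgoing edges, and also in that of the incoming edges. These two orders are the same in all drawings that respect the upward embedding.

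\section{Characterization for Upward Embeddings}

Let $f$ be a face of an upward embedding of a partitioned digraph. A side of $f$ is a \emph{pocket} if the angles of $f$ at both of its ends are small, and either
\begin{itemize}
\item it consists of right edges and has $f$ to its right, or
\item it consists of left edges and has $f$ to its left.
\end{itemize}
As in~\cite{DFR}, the face $f$ is \emph{impossible} if it has a pocket such that the rest of the boundary of $f$ is not a single edge. An upward embedding is \emph{good} if it is 4-modal and has no impossible face. We first locate the pockets of a book embedding.

\begin{lemma}\label{le:book}
Let $f$ be a face of an upward book embedding.
\begin{enumerate}
\item[(a)] If $f$ has a pocket, then the rest of its boundary is a single edge.
\item[(b)] If $f$ contains no point of the spine, then $f$ has a pocket.
\end{enumerate}
\end{lemma}

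\begin{proof}
By symmetry, we consider the right half-plane. The right edges cut it into \emph{cells}. Each cell is bounded on the left by an upward path of right edges and pieces of the spine, its \emph{base}. One cell is unbounded and has no further boundary. Every other cell is bounded on the right by one edge, which joins the ends of the base.

(a) Let $p$ be a pocket of right edges. The angles of $f$ along $p$, including the two small ones at its ends, lie in the right half-plane. So they are angles of one cell, whose base contains $p$. The only switch angles of a cell are at the ends of its base. Hence the cell is bounded and $p$ is its whole base. No piece of the spine bounds this cell, so it equals $f$.

(b) Here $f$ is a cell whose base contains no piece of the spine. So $f$ is bounded and its base is a pocket.
\end{proof}

\begin{theorem}[Da Lozzo, Frati, and Rutter~\cite{DFR}]\label{th:main}
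Let $(\mathcal E,\lambda)$ be an upward embedding of a partitioned digraph $G=(V,L\cup R)$. Some upward book embedding of $G$ respects $(\mathcal E,\lambda)$ if and only if $(\mathcal E,\lambda)$ is good.
\end{theorem}

\begin{proof}
For necessity, a book embedding is 4-modal because the spine separates the left edges from the right edges. It has no impossible face by Lemma~\ref{le:book}(a).

For sufficiency, let $(\mathcal E,\lambda)$ be good and fix an upward planar drawing that respects it. We assume for now that $G$ is connected.

\begin{figure}[tb]
\centering
\begin{tikzpicture}[>=stealth,
 vx/.style={circle,fill,inner sep=1.5pt},
 tp/.style={circle,draw,fill=white,inner sep=1.3pt},
 le/.style={->,blue,thick},
 re/.style={->,red,thick,dashed},
 sb/.style={->,thick},
 every label/.style={font=\small}]
\begin{scope}
\node[vx] (v) at (0,1.5) {};
\node[tp,label=above:$v^+$] (vp) at (0,2.3) {};
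\node[tp,label=below:$v^-$] (vm) at (0,0.7) {};
\draw[sb] (vm)--(v); \draw[sb] (v)--(vp);
\draw[le] (v)--(-1.1,2.3); \draw[le] (-1.1,0.7)--(v);
\draw[re] (v)--(1.2,2.1); \draw[re] (v)--(0.8,2.5);
\draw[re] (1.1,0.7)--(v);
\node at (-0.45,1.5) {\small $v$};
\node at (0,-0.7) {(a)};
\end{scope}
\begin{scope}[xshift=4cm]
\node[vx] (u) at (1.3,0) {};
\node[vx] (m) at (1.5,1.5) {};
\node[vx] (w) at (1.3,3) {};
\node[vx] (x) at (0.3,1.8) {};
\node[vx] (y) at (0.3,1.2) {};
\node[tp] (xp) at (0.3,2.4) {};
\node[tp] (ym) at (0.3,0.6) {};
\draw[le] (u)--(m); \draw[le] (m)--(w);
\draw[le] (x) .. controls (-0.6,2.3) and (-0.2,3) .. (w);
\draw[le] (u) .. controls (-0.2,0) and (-0.6,0.7) .. (y);
\draw[sb] (x)--(xp); \draw[sb] (ym)--(y);
\node at (0.62,2.1) {\small $p_0$};
\node at (-0.45,2.65) {\small $p_1$};
\node at (1.9,1.5) {\small $p_2$};
\node at (-0.45,0.35) {\small $p_3$};
\node at (0.62,0.9) {\small $p_4$};
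\node at (0.95,1.5) {\small $f$};
\node at (0.7,-0.7) {(b)};
\end{scope}
\begin{scope}[xshift=9.3cm]
\node[vx] (a) at (0,0) {};
\node[vx] (b) at (0,2.3) {};
\node[tp] (ap) at (0,0.65) {};
\node[tp] (bm) at (0,1.65) {};
\node[tp] (bp) at (0,3) {};
\draw[le] (a) .. controls (-1.4,0.3) and (-1.4,2) .. (b);
\draw[sb] (a)--(ap); \draw[sb] (bm)--(b); \draw[sb] (b)--(bp);
\draw[->,very thick,dotted] (ap)--(bm);
\node at (-0.75,1.15) {\small $\sigma$};
\node at (0.4,2.35) {\small $\sigma'$};
\node at (1,1.15) {\small $f$};
\node at (0,-0.7) {(c)};
\end{scope}
\end{tikzpicture}
\caption{Left edges are blue, right edges are red and dashed, and tips are white. (a)~The stubs at $v$. (b)~A segment with four switch angles contains a pocket $p_2$. (c)~A link (dotted) cuts off a bent segment $\sigma$ next to a straight segment $\sigma'$.}
\label{fig:proof}
\end{figure}

\paragraph{Step 1: Stubs.}
At each $v\in V$, draw two short upward edges $(v^-,v)$ and $(v,v^+)$, called \emph{stubs}, with new end-vertices $v^-$ and $v^+$. Place them so that the left edges at $v$ are to the left of the path $(v^-,v,v^+)$ and the right edges are to its right; see Fig.~\ref{fig:proof}(a). This is possible by 4-modality. We call $v^-$ a \emph{bottom tip} and $v^+$ a \emph{top tip}.

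We obtain an upward planar drawing of a connected digraph $G'$, with one face for each face of $G$. No vertex of $V$ is a source or a sink of $G'$. So the large angles of $G'$ are exactly the angles at the tips.

The tips on a face of $G'$, if there are any, cut its boundary into walks that we call \emph{segments}. A segment starts and ends with a stub, and its other edges belong to $G$. It is \emph{bent} if the face has a switch angle at one of its inner vertices, and \emph{straight} otherwise.

\begin{claim}\label{cl:segment}
Every segment connects a bottom tip and a top tip. A bent segment has exactly two switch angles at inner vertices.
\end{claim}

\begin{proof}[Proof of the claim]
Let $\sigma$ be a segment of a face $f$. Each angle at a vertex $v\in V$ lies to the left or to the right of $(v^-,v,v^+)$. An edge of $G$ that bounds it is a left edge in the first case and a right edge in the second. So the same case holds for all angles along $\sigma$, say the first. Then all edges of $G$ in $\sigma$ are left edges, and $f$ lies to the left of the first and of the last edge of $\sigma$. A walk along $\sigma$ therefore traverses both of these stubs forward or both backward. Hence one end of $\sigma$ is a bottom tip and the other is a top tip.

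Let $p_0,\dots,p_m$ be the sides of $f$ along $\sigma$, so that $m$ is the number of switch angles at inner vertices. All these angles are small. Since $p_0$ and $p_m$ have $f$ to their left, $m$ is even. Suppose that $m\ge4$; see Fig.~\ref{fig:proof}(b). Then $p_1,p_2,p_3$ contain no stub, and $p_2$ has $f$ to its left. Thus $p_2$ is a pocket of the corresponding face of $G$, and the rest of that boundary contains both $p_1$ and $p_3$. That face is impossible, a contradiction.
\end{proof}

\paragraph{Step 2: Links.}
We now add edges called \emph{links}, each directed from a top tip to a bottom tip. They are drawn without crossings, but not necessarily upward. The resulting plane digraph $H$ will have two properties.
\begin{enumerate}
\item[\textbf{P1}] One bottom tip $s$ and one top tip $t$, both on the outer face, are incident to no link. Every other tip is incident to exactly one link.
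\item[\textbf{P2}] Every internal face has a switch angle.
\end{enumerate}

We treat each face $f$ of $G'$ separately. If $f$ has no tip, then by Lemma~\ref{le:count} it is internal and has two small angles, so we leave it alone. Otherwise, Claim~\ref{cl:segment} shows that bottom and top tips alternate around $f$. Let $2k$ be their number. By Lemma~\ref{le:count}, $f$ has $2k+2$ small angles if it is internal and $2k-2$ if it is the outer face. Each bent segment contains two of them. Therefore
\begin{equation}\label{eq:inv}
\text{of the $2k$ segments of $f$, exactly }
\begin{cases}
k+1 \text{ are bent} & \text{if $f$ is internal,}\\
k-1 \text{ are bent} & \text{if $f$ is the outer face.}
\end{cases}
\end{equation}

Suppose that $k\ge2$. Then $0<k-1<k+1<2k$, so some bent segment $\sigma$ is next to a straight segment $\sigma'$. Link the two ends of $\sigma$ by a curve that runs in $f$ closely along $\sigma$; see Fig.~\ref{fig:proof}(c). This cuts off an internal face, which has a switch angle because $\sigma$ is bent.

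We keep the name $f$ for the remaining part of the face, and cut its boundary into segments at the $2k-2$ unlinked tips. These tips still alternate. The link merges $\sigma'$ and the other neighbor $\sigma''$ of $\sigma$ into one segment. All angles at the ends of the link are flat, so the merged segment is bent exactly if $\sigma''$ is. Thus the number of bent segments drops by one, and~\eqref{eq:inv} holds with $k-1$ in place of $k$.

Repeat this until $k=1$. If $f$ is the outer face, its last two tips are $s$ and $t$. If $f$ is internal, then both of its segments are bent by~\eqref{eq:inv}. Linking its last two tips then gives two faces, each with a switch angle. This establishes P1 and P2.

\paragraph{Step 3: The spine.}
We show that $H$ is acyclic. Otherwise, choose a directed cycle $C$ whose interior is minimal under inclusion. Since $s$ and $t$ are on the outer face, they are not inside $C$. By P1, every vertex inside $C$ thus has an incoming and an outgoing edge. Suppose that an edge lies inside $C$, and extend it forward and backward until a vertex repeats or both ends are on $C$. Either way we get a directed cycle with a smaller interior, using an arc of $C$ in the second case. So no edge lies inside $C$. Then $C$ bounds an internal face with only flat angles, contrary to P2.

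By P1, the stubs and links form a directed path $P$ from $s$ to $t$, together with disjoint directed cycles. As $H$ is acyclic, $P$ visits every vertex, and does so in topological order.

Extend $P$ from $s$ and $t$ to infinity by two disjoint curves in the outer face. By the Jordan--Schoenflies theorem, an orientation-preserving homeomorphism of the plane takes the extended path to a vertical line directed upward. An edge of $G$ meets this line only at its end-vertices. By the placement of the stubs, the left edges therefore lie in the left half-plane and the right edges in the right one. Two edges in the same half-plane do not cross, so their end-vertices do not interleave. Hence the order of $V$ along $P$ is an upward book embedding.

Non-crossing arcs in a half-plane are determined, up to homeomorphism, by their endpoints. So redrawing the edges as semicircles preserves $\mathcal E$. Both in the initial drawing and in the book embedding, the large angle at a source $v$ of $G$ is the one that contains $(v^-,v)$. Likewise, the large angle at a sink $v$ contains $(v,v^+)$. Thus $\lambda$ is preserved too.

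\paragraph{The disconnected case.}
We use induction on the number of components. Choose a component $K$ that has no other component in an internal face. Each face boundary of $K$ or of $G-K$ is contained in a face boundary of $G$, with the same angles. So the upward embeddings of $K$ and $G-K$ are good, and by induction book embeddings respect them.

Let $f$ be the face of $G-K$ in which $\mathcal E$ places $K$. It has no pocket, since a pocket together with the presence of $K$ would give an impossible face of $G$. By Lemma~\ref{le:book}(b), $f$ contains a point of the spine in the book embedding of $G-K$. Insert the vertices of $K$ consecutively at this point, in their own order. The result is an upward book embedding of $G$ that respects $(\mathcal E,\lambda)$.
\end{proof}

\section{Computational Complexity}\label{se:complexity}

For completeness, we recall how the hardness result of~\cite{DFR} follows.

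\begin{theorem}[\cite{DFR}]
Deciding whether a partitioned planar digraph $(V,L\cup R)$ has an upward book embedding is NP-complete.
\end{theorem}

\begin{proof}
A vertex order is a certificate. Deciding whether a planar digraph $D$ has an upward planar drawing is NP-hard~\cite{GT}. Obtain $G$ from $D$ by replacing each edge with a directed path made of a left edge followed by a right edge. An upward book embedding of $G$ gives an upward planar drawing of $D$.

Conversely, an upward planar drawing of $D$ gives one of $G$. It is 4-modal, because at each vertex the incoming edges share a page and so do the outgoing edges. It has no pocket, because every side of a face contains both halves of an edge of $D$. So Theorem~\ref{th:main} applies.
\end{proof}

\section{Conclusions}

The two conditions in the characterization have separate roles. The first, 4-modality, lets the spine pass through each vertex. The second, the absence of impossible faces, spreads the small angles of a face over enough segments for the pieces to be paired. No coordination between faces is needed, since any pairing with properties P1 and P2 yields a spine. We have not revisited the testing algorithms of~\cite{DFR}. It would be interesting to know whether stubs and segments also simplify their algorithm for biconnected partial $2$-trees.

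\end{document}
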